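# Lie symmetries of higher order semisprays: a sharp bound independent of the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucataru, Constantinescu and Dahl characterized the Lie symmetries of a semispray of order $k$ on an $n$-manifold by a Jacobi equation of order $k+1$. We determine how large the resulting Lie algebra can be. For $n\ge2$ its dimension is at most $n^2+n$, whatever the order. We classify all semisprays for which the dimension exceeds $n^2$. The main step is a dichotomy: either symmetries are determined by their 1-jets at generic points, or the algebra is simple of real rank one and acts locally as on the boundary sphere of its symmetric space. We find exactly the orders in which each rank one algebra occurs.

## 1. Introduction

Let $M$ be a connected smooth manifold of dimension $n$, and let $k\ge1$. Write $T^k_0M$ for the bundle of $k$-jets of curves with nonzero velocity. As in [BCD], a *semispray of order $k$* is a vector field $S$ on $T_0^kM$ that represents a system
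$$x^{(k+1)}=F(x,x',\dots,x^{(k)}),\qquad F\text{ smooth on }\{x'\ne0\}.$$
The solutions are called *geodesics*. A *Lie symmetry* is a vector field on $M$ whose complete lift commutes with $S$. Equivalently, its local flow maps geodesics to geodesics. The Lie symmetries form a Lie algebra $\mathfrak g$.

The main results of [BCD], Theorems 3.10 and 3.11, attach to $S$ a canonical nonlinear connection, curvature operators $R_{(\alpha)}$, and a coordinate-independent derivative along geodesics,
$$\nabla\xi=\xi'-\frac1{k+1}\frac{\partial F}{\partial x^{(k)}}\,\xi. \tag{1}$$
They show that $X\in\mathfrak g$ if and only if, along every geodesic $c$, the field $\xi=X\circ c$ satisfies
$$\frac1{k!}\nabla^{k+1}\xi+\sum_{\alpha=0}^{k-1}\frac1{\alpha!}R_{(\alpha)}\nabla^\alpha\xi=0. \tag{2}$$
We strengthen this characterization to a structure theorem for the space of solutions $X$.

### Previous results

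For $k=1$, Loos [Lo] proved that the automorphism group has dimension at most $n^2+n$, with equality only for $x''=\lambda x'$ on $\mathbb R^n$. Gaps below this dimension are classical for affine connections and homogeneous second order sprays [WY, E].

For $k\ge2$, the bounds I know grow linearly with $k$. The algebra of all point symmetries in the variables $(t,x)$ has dimension at most $n^2+(k+1)n+3$. This is due to Lie, Fels, and Doubrov–Medvedev; see [BLP, Theorem 1]. For $n,k\ge2$, Kessy and The [KT] proved that the next largest dimension is $n^2+(k+1)n+1$. These bounds are sharp for that larger algebra, and they apply to its subalgebra $\mathfrak g$.

### New results

For $\mathfrak g$, the dependence on $k$ can be removed.

**Theorem A.** *Let $n\ge2$ and $k\ge1$. Then*
$$\dim\mathfrak g\le n^2+n.$$
*Moreover, $\dim\mathfrak g>n^2$ if and only if $S$ is the pull-back, by a local diffeomorphism defined on all of $M$, of one of the following models.*

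* **(a)** *The system $x^{(k+1)}=c_1x'+\dots+c_kx^{(k)}$ on $\mathbb R^n$, with real constants $c_j$. Here $\mathfrak g=\mathfrak{gl}_n\ltimes\mathbb R^n$, of dimension $n^2+n$.*
* **(b)** *For $k\ge n$: a system $x^{(k+1)}=F(x',\dots,x^{(k)})$ on $\mathbb R^n$, where $F$ is $SL_n(\mathbb R)$-equivariant and not as in (a). Here $\mathfrak g=\mathfrak{sl}_n\ltimes\mathbb R^n$, of dimension $n^2+n-1$.*
* **(c)** *For $n\in\{2,3\}$ and $k\ge2$: a semispray on $S^n$ invariant under the orientation-preserving Möbius group. Here $\mathfrak g=\mathfrak{so}(n+1,1)$, of dimension $6$ or $10$.*

*Each type exists for all the stated $n,k$, and the dimension $n^2$ occurs for all $n,k$.*

Thus the second largest dimension is $n^2+n-1$ if $k\ge n$. If $k<n$ it is $n^2$, except that it is $10$ for $(n,k)=(3,2)$.

Theorem A rests on the following result, which has no hypothesis on $\dim\mathfrak g$.

**Theorem B.** *For all $n,k\ge1$, exactly one of the following holds.*

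* **(I)** *There is a dense open set of points $p$ at which every $X\in\mathfrak g$ is determined by its 1-jet.*
* **(II)** *The algebra $\mathfrak g$ is simple of real rank one, and there is a $\mathfrak g$-equivariant local diffeomorphism from $M$ to the boundary sphere $\Sigma$ of the associated symmetric space.*

**Theorem C.** *Each simple Lie algebra of real rank one occurs in (II) exactly for the orders $k$ listed below. For these orders it is the full Lie symmetry algebra of a semispray on $\Sigma$.*

| $\mathfrak g$ | $n$ | $\dim\mathfrak g$ | orders |
|---|---|---|---|
| $\mathfrak{so}(n+1,1)$ | $\ge1$ | $(n+1)(n+2)/2$ | $k\ge2$ |
| $\mathfrak{su}(m,1)$, $m\ge2$ | $2m-1$ | $m^2+2m$ | $k\ge3$ |
| $\mathfrak{sp}(m,1)$, $m\ge2$ | $4m-1$ | $(m+1)(2m+3)$ | $k\ge3$ |
| $\mathfrak f_{4(-20)}$ | $15$ | $52$ | $k\ge3$ |

In particular, for $n=1$ the sharp bound is $2$ if $k=1$ and $3$ if $k\ge2$.

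To my knowledge these theorems are new for $k\ge2$, apart from the existence of conformally invariant examples, such as the Schwarzian equation and the conformal circle equation [BE]. No homogeneity, analyticity, completeness or transitivity is assumed.

It matters that $S$ is defined on all of $T_0^kM$, as it is in [BCD]. On the smaller set $\{u'\ne0\}\subset T^k_0\mathbb R^2$, the system
$$u^{(k+1)}=0,\qquad \Big(\frac1{u'}\frac d{dt}\Big)^{k+1}v=0$$
has the symmetries $u^j\partial_v$ for $0\le j\le k$. So no bound independent of $k$ holds for systems defined only on an open set of jets.

## 2. Zeros of symmetries

For $p\in M$ put
$$\mathfrak h_p=\{X\in\mathfrak g:X(p)=0\},\qquad \mathfrak n_p=\{X\in\mathfrak h_p:dX_p=0\}.$$
Then $[\mathfrak n_p,\mathfrak g]\subset\mathfrak h_p$, and $\mathfrak n_p$ is an ideal of $\mathfrak h_p$. Uniqueness for the linear equation (2) gives:

$(*)$ If $X\in\mathfrak g$, $c$ is a geodesic and $X(c(t))=O(t^{k+1})$, then $X\circ c\equiv0$.

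**Lemma 1.** *The geodesics issuing from $p$ cover a neighbourhood of $p$.*

*Proof.* Use a chart centred at $p$. For $|v|=1$, let $c_v$ be the geodesic with the same $k$-jet at $0$ as $t\mapsto tv$. For small $\varepsilon>0$ we have $c_v(t)=t\,b(t,v)$ on $[0,\varepsilon]\times S^{n-1}$, where $b$ is smooth, nowhere zero, and $b(0,v)=v$.

Hence the sphere $v\mapsto c_v(\varepsilon)$ has winding number one about every point $q$ near $0$. The family $c_v(t)$ contracts this sphere to $0$, so it passes through $q$. For $n=1$, use the intermediate value theorem instead. ∎

**Lemma 2.** *If the $k$-jet of $X\in\mathfrak g$ vanishes at one point, then $X=0$.*

*Proof.* By $(*)$ and Lemma 1, $X$ vanishes near any point where its $k$-jet vanishes. The set of such points is therefore open and closed. ∎

So $\mathfrak g$ is finite dimensional, and a symmetry vanishing on a nonempty open set is zero. Also, for $X\in\mathfrak n_p$ the operator $\operatorname{ad}X$ raises the order of vanishing at $p$, so it is nilpotent on $\mathfrak g$.

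The next lemma is the source of the independence of $k$.

**Lemma 3.** *Let $X\in\mathfrak n_p$. Suppose that $X(\gamma(t))=O(t^{k+1})$ for some smooth curve with $\gamma(0)=p$ and $\gamma'(0)\ne0$. Then $X=0$.*

*Proof.* Use a chart centred at $p$. For small $w\in\mathbb R^n$, let $c_w$ be the geodesic with
$$c_w(t)=\gamma(t)+t^kw+O(t^{k+1}).$$
Since $dX_x=O(|x|)$, we have
$$X(c_w(t))=X(\gamma(t))+O(t)\,O(t^k)=O(t^{k+1}).$$
By $(*)$, $X$ vanishes along every $c_w$. The derivative $\partial_wc_w(t)|_{w=0}=t^k(I+O(t))$ is invertible for small $t\ne0$. Thus $X$ vanishes on a nonempty open set. ∎

**Lemma 4.** *Let $0\ne X\in\mathfrak n_p$ and $Y\in\mathfrak g$. If $(\operatorname{ad}Y)^jX\in\mathfrak h_p$ for $0\le j\le k$, then $Y\in\mathfrak h_p$.*

*Proof.* Let $\varphi_t$ be the local flow of $Y$. Wherever it is defined,
$$\varphi_t^*X'=e^{t\operatorname{ad}Y}X'\qquad(X'\in\mathfrak g). \tag{3}$$
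The hypothesis therefore gives $X(\varphi_t(p))=O(t^{k+1})$. If $Y(p)\neq0$, this contradicts Lemma 3. ∎

Čap and Melnick [CM, §2] use iterated brackets in a similar way to produce curves of zeros in parabolic geometries.

Put $Z=\{p:\mathfrak n_p\ne0\}$. This set is closed, because injectivity of the map $X\mapsto j^1_pX$ on $\mathfrak g$ is an open condition on $p$. By (3), it is invariant under the local flows of $\mathfrak g$.

## 3. Proof of Theorem B

We use standard facts on restricted roots and parabolic subalgebras, and the following theorem of Morozov [Bo, Ch. VIII, §10, Theorem 2]; see [W] for the group version.

> Let $\mathfrak h$ be a subalgebra of a real semisimple Lie algebra $\mathfrak g$. Let $\mathfrak u$ be the ideal of $\mathfrak h$ formed by the $\operatorname{ad}_{\mathfrak g}$-nilpotent elements of its solvable radical. If the normalizer of $\mathfrak u$ in $\mathfrak g$ is $\mathfrak h$, then $\mathfrak h$ is parabolic.

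Alternative (I) says that $Z$ has empty interior. Suppose instead that $Z$ contains a nonempty open set $U$.

**Step 1: $\mathfrak g$ is semisimple.** Let $Y$ lie in an abelian ideal. Take $p\in U$ and $0\ne X\in\mathfrak n_p$. Then $[Y,X]\in\mathfrak h_p$ and $(\operatorname{ad}Y)^2X=0$. Lemma 4 gives $Y(p)=0$. So $Y$ vanishes on $U$, and $Y=0$.

**Step 2: $\mathfrak h_p$ is a proper parabolic subalgebra for every $p\in Z$.** Define $\mathfrak u\subset\mathfrak h_p$ as in Morozov's theorem. The ideal $\mathfrak n_p$ consists of nilpotent elements, so Engel's theorem gives $\mathfrak n_p\subset\mathfrak u$.

If $Y$ normalizes $\mathfrak u$ and $0\ne X\in\mathfrak n_p$, then all $(\operatorname{ad}Y)^jX$ lie in $\mathfrak u\subset\mathfrak h_p$. By Lemma 4, $Y\in\mathfrak h_p$. Hence $\mathfrak h_p$ is parabolic, with nilradical $\mathfrak u$. It is proper because $\mathfrak u\ne0$. (For transitive semisimple pairs, compare Leitner [Le].)

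**Step 3: $\mathfrak g$ is simple.** Fix $p\in U$. Choose a restricted root decomposition $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$ with
$$\mathfrak g_0\oplus\mathfrak g_+\subset\mathfrak h_p,\qquad \mathfrak u\subset\mathfrak g_+.$$
Here $\mathfrak g_\pm$ is the sum of the positive, respectively negative, root spaces. Being an ideal of $\mathfrak h_p$, the space $\mathfrak n_p$ is the sum of its intersections with the positive root spaces. Choose $0\ne X\in\mathfrak n_p\cap\mathfrak g_\theta$ with $\theta$ of maximal height. Then $[\mathfrak g_+,X]=0$.

The root vector $X$ lies in one simple ideal $\mathfrak s(p)$. The other simple ideals commute with $X$, so they lie in $\mathfrak h_p$ by Lemma 4. Since $\mathfrak h_p\ne\mathfrak g$, the ideal $\mathfrak s(p)$ is the unique simple ideal not contained in $\mathfrak h_p$.

For $q\in U$ near $p$ we still have $\mathfrak s(p)\not\subset\mathfrak h_q$, so $\mathfrak s(q)=\mathfrak s(p)$. Any other simple ideal would thus vanish near $p$, which is impossible. Hence $\mathfrak g=\mathfrak s(p)$.

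**Step 4: the real rank is one.** As $\mathfrak g$ is simple, $X$ generates the adjoint module. Since $[\mathfrak g_+,X]=0$, the Poincaré–Birkhoff–Witt theorem shows that $\theta$ is the highest restricted root. Every simple root therefore has a positive coefficient in $\theta$.

Since $\mathfrak h_p$ is proper, there are a simple root $\alpha$ and a vector $Y\in\mathfrak g_{-\alpha}\setminus\mathfrak h_p$. If there were a second simple root, it would have a positive coefficient in every $\theta-j\alpha$. Then $(\operatorname{ad}Y)^jX\in\mathfrak g_+\subset\mathfrak h_p$ for all $j$, contrary to Lemma 4.

**Step 5: the map to the sphere.** In real rank one, the proper parabolic subalgebras form a single conjugacy class. This class is a compact submanifold of a Grassmannian of $\mathfrak g$, and is canonically the boundary sphere $\Sigma$. Define
$$D:U\to\Sigma,\qquad D(q)=\mathfrak h_q.$$
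This map is smooth, since the evaluation maps $\mathfrak g\to T_qM$ have constant rank on $U$. By (3), $D(\varphi_t(q))=e^{-t\operatorname{ad}Y}D(q)$. So $D$ is equivariant, and hence a submersion.

A nonzero $X\in\mathfrak n_p$ vanishes on the whole fibre $D^{-1}(\mathfrak h_p)$. By Lemma 3 this fibre has dimension zero. Thus $\dim\Sigma=n$, and $D$ is a local diffeomorphism.

By Step 2, $\mathfrak h_p$ now has codimension $n$ for every $p\in Z$. So the orbit of every point of $Z$ is open. Hence $Z$ is open and closed, and $Z=M$. Taking $U=M$ proves (II).

Finally, (I) and (II) exclude each other. In (II) the stabilizer of any point $p$ has the form $\mathfrak g_0\oplus\mathfrak g_+$. A vector $X$ in the highest root space satisfies $[X,\mathfrak g]\subset\mathfrak h_p$. Since the action is transitive, this means $dX_p=0$. Thus
$$0\ne\mathfrak g_\theta\subset\mathfrak n_p \tag{4}$$
at every point. ∎

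## 4. Proof of Theorem C

**Necessity.** If $k=1$, then (4) contradicts Lemma 2. In the last three rows of the table, the positive roots are $\alpha$ and $\theta=2\alpha$. Take nonzero $X\in\mathfrak g_{2\alpha}$ and $Y\in\mathfrak g_{-\alpha}$. Then $(\operatorname{ad}Y)^jX\in\mathfrak h_p$ for $j\le2$, while $Y\notin\mathfrak h_p$. So Lemma 4 excludes $k=2$.

**The boundary action.** Let $G$ be the full isometry group of the symmetric space. We use the following standard description [CDKR]. One has $\Sigma=(\mathfrak v\oplus\mathfrak z)\cup\{\infty\}$, where $\mathfrak v$ and $\mathfrak z$ are Euclidean spaces and $\mathfrak z=0$ in the real hyperbolic case. There are skew-symmetric operators $J_\zeta$ on $\mathfrak v$, linear in $\zeta\in\mathfrak z$, with $J_\zeta^2=-|\zeta|^2I$. Put
$$w=w(z,\zeta)=\tfrac14|z|^2I+J_\zeta.$$
The group $G$ contains the dilations $\delta_\varepsilon(z,\zeta)=(\varepsilon z,\varepsilon^2\zeta)$ and the inversion
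$$\sigma(z,\zeta)=\Big(-w^{-1}z,\ \frac{-\zeta}{|z|^4/16+|\zeta|^2}\Big),$$
which interchanges $0$ and $\infty$. The Cartan decomposition reads $G=K\{\delta_\varepsilon:0<\varepsilon\le1\}K$, with $K$ compact.

Let $\tau_\varepsilon=\delta_\varepsilon\sigma$, and mark images under $\tau_\varepsilon$ by a tilde. Direct substitution shows that $\tau_\varepsilon$ is an involution and that
$$w\tilde w=\varepsilon^2I,\qquad w\tilde z=-\varepsilon z. \tag{5}$$
If $\mathfrak z=0$, then also
$$\langle z,\tilde z\rangle=-4\varepsilon,\qquad z\wedge\tilde z=0. \tag{6}$$

**Properness.** We claim that $G$ acts properly on $T^k_0\Sigma$ for the orders in the table. Suppose not. By the Cartan decomposition and compactness of $K$, there are $\varepsilon_i\to0$ and jets $u_i$ such that
$$u_i\to u,\qquad \tau_{\varepsilon_i}u_i\to\tilde u\qquad\text{in }T_0^k\Sigma.$$
On $\Sigma\setminus\{0\}$ the maps $\tau_{\varepsilon_i}$ converge locally, with all derivatives, to a constant. Since $\tilde u$ has nonzero velocity, $u$ must be based at $0$. The maps are involutions, so $\tilde u$ is also based at $0$.

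Represent $u$ and $\tilde u$ by curves $(z(t),\zeta(t))$ and $(\tilde z(t),\tilde\zeta(t))$. Taking limits of Taylor coefficients shows that these curves satisfy (5) with $\varepsilon=0$, modulo $t^{k+1}$. If $\mathfrak z=0$, the same holds for (6).

Suppose $\mathfrak z=0$ and $k\ge2$. The coefficients of $t^2$ in (6) show that the nonzero vectors $z'(0)$ and $\tilde z'(0)$ are both orthogonal and parallel. This is impossible.

Suppose $k\ge3$. If $\zeta'(0)\ne0$, then $w(t)$ vanishes to order exactly one. Otherwise $z'(0)\ne0$, and $w(t)$ vanishes to order exactly two. In both cases its leading coefficient is a nonzero operator $aI+J_\eta$, which is invertible. Likewise, at least one of $\tilde w(t)$ and $\tilde z(t)$ vanishes to order exactly one. So one of $w\tilde w$ and $w\tilde z$ vanishes to order at most three. This contradicts the limit of (5), and proves the claim.

**Averaging.** Semisprays of order $k$ are the sections of the affine bundle $T_0^{k+1}\Sigma\to T_0^k\Sigma$, on which $G$ acts by affine bundle maps. A proper action has a smooth cutoff function $\chi\ge0$: the function $g\mapsto\chi(g^{-1}u)$ has Haar integral one, and has compact support locally uniformly in $u$. For any smooth section $s_0$, the affine average
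$$s(u)=\int_G\chi(g^{-1}u)\;g\,s_0(g^{-1}u)\,dg$$
is a smooth $G$-invariant section.

It remains to show that its symmetry algebra $\mathfrak g'$ equals $\mathfrak g=\operatorname{Lie}(G)$. By (4) and Theorem B, $\mathfrak g'$ is simple of real rank one, and its symmetric space has dimension $n+1$. By Mostow [M], a Cartan decomposition $\mathfrak k\oplus\mathfrak p$ of the semisimple subalgebra $\mathfrak g$ extends to a Cartan decomposition $\mathfrak k'\oplus\mathfrak p'$ of $\mathfrak g'$. Both $\mathfrak p$ and $\mathfrak p'$ have dimension $n+1$, so they coincide. Hence $\mathfrak g'=\mathfrak p'+[\mathfrak p',\mathfrak p']=\mathfrak g$. ∎

## 5. Proof of Theorem A

We need a classical fact (cf. [WY]), and include a proof.

**Lemma 5.** *For $n\geq2$, a subalgebra $\mathfrak l\subset\mathfrak{gl}_n(\mathbb R)$ of codimension at most $n-1$ is $\mathfrak{gl}_n$, $\mathfrak{sl}_n$, or the stabilizer of a line or a hyperplane. These stabilizers have codimension $n-1$.*

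*Proof.* Let $W=\mathfrak l^\perp$ with respect to the trace form. Then $[\mathfrak l,W]\subset W$. If $W$ consists of scalars, then $\mathfrak l\supset\mathfrak{sl}_n$. Otherwise, let $T\in W$ be any nonscalar element. Its conjugacy class has dimension at least $2n-2$, so
$$2n-2\le\dim[\mathfrak{gl}_n,T]\le\dim[\mathfrak l,T]+\operatorname{codim}\mathfrak l\le2\dim W\le2n-2.$$
Thus $\dim W=n-1$ and $T\in W=[\mathfrak l,T]$. The latter forces $\operatorname{tr}T^j=0$ for all $j\ge1$, so $T$ is nilpotent. A nilpotent matrix whose class has dimension $2n-2$ has rank one.

By density, all elements of $W$ are nilpotent of rank at most one. In a linear space of matrices of rank at most one, the nonzero elements have a common image or a common kernel. Hence $W=\{v\otimes\phi:\phi(v)=0\}$ with either $v$ or $\phi$ fixed. So $\mathfrak l$ is the stabilizer of $\mathbb Rv$ or of $\ker\phi$. ∎

### 5.1. The bound, and alternative (II)

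In alternative (I), $\mathfrak g$ injects into a space of 1-jets, so $\dim\mathfrak g\le n^2+n$.

In alternative (II) with $n\ge2$, the table gives $\dim\mathfrak g\le n^2$, except for $\mathfrak{so}(3,1)$ and $\mathfrak{so}(4,1)$. Their dimensions are $6$ and $10$, so the bound holds for them too.

In these two cases $\Sigma=S^n=G^0/P$, where $G^0$ is the identity component of $G$ and $P$ is connected. Fix $p\in M$, and use $D$ to transport the restriction of $S$ to the jets based at $p$. The result is invariant under the Lie algebra of the stabilizer $P$ of $D(p)$, hence under $P$. It therefore extends to a $G^0$-invariant semispray $S_0$ on $S^n$. The semisprays $S$ and $D^*S_0$ are $\mathfrak g$-invariant and agree over $p$. Since $M$ is a single orbit, they are equal. This gives (c).

In §§5.2–5.4 we assume (I) and $\dim\mathfrak g>n^2$.

### 5.2. Local form of the algebra

Let $d$ be the maximal rank of the evaluation maps $\mathfrak g\to T_qM$. It is attained on an open set, so it is attained at some $p\notin Z$. Near $p$ the values of $\mathfrak g$ form a subbundle of rank $d$. For $X\in\mathfrak h_p$, the image of $dX_p$ lies in this subbundle. So $\dim\mathfrak g\le d+dn$, which forces $d=n$.

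The injective map $X\mapsto-dX_p$ now identifies $\mathfrak h_p$ with a subalgebra $\mathfrak l\subset\mathfrak{gl}_n$ of codimension at most $n-1$. We claim that $\mathfrak h_p$ has an invariant abelian complement $\mathfrak a$ in $\mathfrak g$.

If $\mathfrak l\ne\mathfrak{sl}_n$, Lemma 5 gives $E\in\mathfrak h_p$ with $dE_p=I$. The operator $\operatorname{ad}E$ is $0$ on $\mathfrak h_p$ and $-1$ on $\mathfrak g/\mathfrak h_p$. Take $\mathfrak a$ to be its $(-1)$-eigenspace. It is abelian because $-2$ is not an eigenvalue.

If $\mathfrak l=\mathfrak{sl}_n$, complete reducibility gives an invariant complement $\mathfrak a\cong\mathbb R^n$. Its bracket is an equivariant map $\Lambda^2\mathbb R^n\to\mathbb R^n\oplus\mathfrak{sl}_n$. This map is zero, since the source is irreducible and isomorphic to neither summand.

Choose coordinates centred at $p$ in which a basis $X_1,\dots,X_n$ of $\mathfrak a$ becomes $\partial_1,\dots,\partial_n$. Since $[\mathfrak h_p,\mathfrak a]\subset\mathfrak a$, the fields of $\mathfrak h_p$ are linear. The system becomes
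$$x^{(k+1)}=F(x',\dots,x^{(k)}). \tag{7}$$
Here $F(y_1,\dots,y_k)$ is smooth on $\{y_1\ne0\}$ and equivariant under the connected linear group with Lie algebra $\mathfrak l$.

### 5.3. Local form of the equation

We show that $F$ is as in (a), unless $\mathfrak l=\mathfrak{sl}_n$ and $k\ge n$.

Suppose $\mathfrak l\ne\mathfrak{sl}_n$. By Lemma 5, $\mathfrak l$ contains all upper triangular matrices in some basis. Split $\mathbb R^n=V_1\oplus V_2$ into two nonzero coordinate subspaces. Write $y=(u,v)\in V_1^k\times V_2^k$ and $F=(F_1,F_2)$. Equivariance gives
$$F_1(su,rv)=sF_1(u,v)\qquad(r,s>0).$$
Assume $u_1\ne0$ and $v_1\ne0$. Letting $r\to0$ shows that $F_1(u,v)=F_1(u,0)$ is independent of $v$. Differentiating at $s=0$, with $r=1$, shows that $F_1(u,v)=\partial_uF_1(0,v)\,u$ is linear in $u$. The same argument applies to $F_2$. By density, $F=\sum C_jy_j$ with constant matrices $C_j$. These commute with all upper triangular matrices, so they are scalars.

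Suppose $\mathfrak l=\mathfrak{sl}_n$ and $k<n$. The vector $F(e_1,\dots,e_k)$ is fixed by every transvection $v\mapsto v+\phi(v)e_1$ with $\phi(e_1)=\dots=\phi(e_k)=0$. It therefore has the form $\sum_{j\le k}c_je_j$. The group $SL_n(\mathbb R)$ is transitive on independent $k$-tuples, and these are dense. So $F=\sum c_jy_j$.

### 5.4. Globalization

We first show that $X_1,\dots,X_n$ is a frame on all of $M$. By §5.3, the following two cases suffice.

**Case 1: $F$ is as in (a).** Let $\Omega$ be the component containing $p$ of the open set where the $X_i$ are independent. It is covered by charts in which $X_i=\partial_i$, and the transition maps are locally translations. The system is (7), with the same $F$, in all these charts. By (1), along geodesics in $\Omega$,
$$\nabla X_i=-\frac{c_k}{k+1}X_i. \tag{8}$$
Suppose $\Omega$ has a boundary point. Lemma 1 then gives a geodesic segment $c:[t_0,t_1]\to M$ with $c(t_0)\in\partial\Omega$ and $c((t_0,t_1])\subset\Omega$. The linear first order equation (8) has smooth coefficients on all of $[t_0,t_1]$. Its solutions $X_i\circ c$ therefore remain independent at $t_0$. This gives $c(t_0)\in\Omega$, a contradiction. So $\Omega=M$.

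**Case 2: $\mathfrak g=\mathfrak{sl}_n\ltimes\mathfrak a$.** It suffices to show that all orbits are open. Then $M$ is one orbit, and the ideal $\mathfrak a$ has constant rank by (3). Suppose, then, that $\operatorname{codim}\mathfrak h_q\le n-1$ for some $q$.

Let $\mathfrak b$ be the image of $\mathfrak h_q$ in $\mathfrak{sl}_n=\mathfrak g/\mathfrak a$. If $\mathfrak b\ne\mathfrak{sl}_n$, Lemma 5 applied to $\mathfrak b\oplus\mathbb RI$ gives $\operatorname{codim}\mathfrak b=n-1$, which forces $\mathfrak a\subset\mathfrak h_q$. If $\mathfrak b=\mathfrak{sl}_n$, then $\mathfrak a\cap\mathfrak h_q$ is a nonzero submodule of $\mathfrak a$, and again $\mathfrak a\subset\mathfrak h_q$.

Thus $\mathfrak h_q$ has dimension at least $n^2$ and has an abelian ideal of dimension $n\ge2$. It cannot embed in $\mathfrak{gl}_n$, so $\mathfrak n_q\ne0$. Since $\mathfrak a$ is its own centralizer and $[\mathfrak n_q,\mathfrak a]\subset\mathfrak n_q\cap\mathfrak a$, we get $\mathfrak n_q\cap\mathfrak a\ne0$.

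Lemma 4, applied to a nonzero element of this intersection, gives $\mathfrak h_q=\mathfrak g$. Hence $\mathfrak n_q$ is a nonzero nilpotent ideal of $\mathfrak g$, so $\mathfrak n_q=\mathfrak a$. In particular $\mathfrak{sl}_n$ acts on $T_qM$ as $\mathfrak{sl}(T_qM)$.

A semisimple algebra of vector fields is formally linearizable at a common zero [H]. So there are coordinates centred at $q$ in which the fields of $\mathfrak{sl}_n$ are linear modulo $O(|x|^{k+1})$. For $2\le m\le k$, taking the Taylor term of degree $m$ is then an $\mathfrak{sl}_n$-equivariant map from $\mathfrak a$ to the homogeneous vector fields of degree $m$.

The latter space is the sum of two irreducible modules: the divergence-free fields, and the fields $f(x)x$ with $f$ homogeneous of degree $m-1$. Both have dimension greater than $n$, except for the second when $m=2$. So each $X\in\mathfrak a$ has the form
$$X(x)=\ell(x)\,x+O(|x|^{k+1})$$
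with $\ell$ a linear form. Lemma 3, applied to a line in $\ker\ell$, gives $X=0$. This contradiction completes Case 2.

**The map to $\mathbb R^n$.** For each $j$, some $Y\in\mathfrak h_p$ has $x^j$ as a component near $p$: take $E$, or $x^j\partial_i$ with $i\ne j$. Write $Y=\sum f^iX_i$ on $M$. Since $[X_l,Y]\in\mathfrak a$, the functions $X_lf^i$ are constant. Hence $x^j$ extends to a function on $M$ with $X_lx^j=\delta^j_l$.

The map $(x^1,\dots,x^n):M\to\mathbb R^n$ is a local diffeomorphism. Because the $X_i$ are symmetries and $M$ is connected, $S$ is the pull-back of (7). By §5.3, the model is (a) or (b).

### 5.5. The converse, and existence

A pull-back of (a) admits all affine vector fields. By the bound, it has no other Lie symmetries.

A pull-back of (c) satisfies (II), by (4). The table then shows that its algebra is exactly $\mathfrak{so}(n+1,1)$. Such models exist by Theorem C.

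A pull-back of (b) admits $\mathfrak{sl}_n\ltimes\mathbb R^n$. It does not satisfy (II), because then $\mathfrak g=\mathfrak{so}(n+1,1)$ by §5.1, and the linear isotropy would be conformal. So §§5.2–5.4 apply. If its algebra were larger than $\mathfrak{sl}_n\ltimes\mathbb R^n$, it would have dimension $n^2+n$, and $S$ would also be a pull-back of (a). The perfect subalgebra $\mathfrak{sl}_n\ltimes\mathbb R^n$ would equal $[\mathfrak g,\mathfrak g]$. Its radical would then be the translation algebra of both models. The two coordinate systems would differ by an affine map, so $F$ would be as in (a), which is excluded. For every $k\ge n$, an example of (b) is
$$x^{(k+1)}=\det(x',\dots,x^{(n)})\,x'.$$

Finally, consider $x^{(k+1)}=x$ on $\mathbb R^n$. A vector field $X$ is a Lie symmetry exactly when $(d/dt)^{k+1}X(x(t))=X(x(t))$ along all solutions. Differentiating this identity with respect to the free initial value $x^{(k)}$ gives $(k+1)\,d^2X(x',\cdot)=0$. So $X=Ax+b$, and the identity reduces to $b=0$. Hence $\mathfrak g=\mathfrak{gl}_n$, of dimension $n^2$. ∎
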